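\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Higher rank flop formula]{A flop formula for higher rank Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
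\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\DT}{DT}

\begin{document}

\begin{abstract}
We determine how the Donaldson-Thomas invariants counting slope semistable torsion free sheaves on a projective Calabi-Yau 3-fold change under a flop. The formula holds for every flop and every Chern character of positive rank, with no coprimality assumption. It was previously known in rank one. The correction factor is an explicit infinite product, determined by the rank, the first Chern class and the Gopakumar-Vafa invariants of the flopping curves. We also deduce a finiteness property of the higher rank generating series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Donaldson-Thomas invariants and flops}
Let $X$ be a smooth projective Calabi-Yau 3-fold over $\mathbb{C}$, so that $K_X=0$ and $H^1(\cO_X)=0$. Its Donaldson-Thomas (DT) invariants are virtual counts of semistable sheaves, defined by Thomas~\cite{Thom} in the absence of strictly semistable sheaves and by Joyce-Song~\cite{JS} in general. A basic problem is to describe their behavior under birational transformations. Birational Calabi-Yau 3-folds are connected by flops~\cite{Kaw}, so the essential case is a diagram
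\begin{align}\label{flop}
X \stackrel{f}{\longrightarrow} Y \stackrel{f^+}{\longleftarrow} X^+.
\end{align}
Here $Y$ is a normal projective variety, $f$ and $f^+$ are small projective birational morphisms of relative Picard number one, and the strict transform of an $f$-ample divisor is $f^+$-anti-ample.

The flop formula is known for rank one sheaves~\cite{HuLi}, \cite{Tflop}, \cite{Cal}, and for two dimensional torsion sheaves~\cite{TS}. The purpose of this article is to prove it for torsion free sheaves of arbitrary rank.

\subsection{Flop formula in positive rank}
Let $N^1(X)$ and $N_1(X)$ be the $\Q$-vector spaces of numerical classes of divisors and of curves. We identify $N^1(X)$ with $N^1(X^+)$ by strict transform, and $N_1(X)$ with $N_1(X^+)$ by duality. Fix a very ample divisor on $Y$, and let $h$ denote its pull-back to either $X$ or $X^+$. We use the slope
\begin{align*}
\mu(E)=\frac{c_1(E)\cdot h^2}{\rank(E)}.
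\end{align*}
For a Chern character
\begin{align}\label{class}
v=(r, D, -\beta, -n)\in \Q\oplus N^1(X)\oplus N_1(X)\oplus \Q
\end{align}
with $r>0$, let $\DT(v)\in\Q$ be the generalized DT invariant of $\mu$-semistable sheaves of class $v$ (Definition~\ref{def:DT}). If $r$ and $D h^2$ are coprime, it is Thomas's invariant for the ample polarization $h+\varepsilon A$, where $A$ is ample and $0<\varepsilon\ll 1$ (Proposition~\ref{prop:ample}).

We define $\overline{\beta}$, $\overline{n}$ by $e^{-D/r}\cdot v=(r, 0, -\overline{\beta}, -\overline{n})$. Explicitly,
\begin{align}\label{twist}
\overline{\beta}=\beta+\frac{D^2}{2r}, \qquad
\overline{n}=n-\frac{D\beta}{r}-\frac{D^3}{3r^2}.
\end{align}
For fixed $(r, D)$, we form the series
\begin{align*}
\DT_{r, D}(X)=\sum_{\beta, n}\DT(r, D, -\beta, -n)\, q^{\overline{n}}\, t^{\overline{\beta}}.
\end{align*}
We call $h\overline{\beta}$ the \emph{degree} of a term. The terms of a given degree form a Laurent series in a root of $q$, whose coefficients are finite sums of monomials in $t$.

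Let $\Omega_\gamma\in\mathbb{Z}$ be the genus zero Gopakumar-Vafa invariant of Katz~\cite{Katz}, that is, the DT invariant of one dimensional stable sheaves $F$ with $[F]=\gamma$ and $\chi(F)=1$. The set $\Delta$ of curve classes contracted by $f$ with $\Omega_\gamma\neq 0$ is finite. We put
\begin{align*}
Z_{r, D}(X/Y)=\prod_{\gamma\in\Delta}\
\prod_{\substack{k>0\\ k\equiv -D\gamma \ (\mathrm{mod}\ r)}}
\left(1-(-1)^k q^{k/r}t^{\gamma}\right)^{k\Omega_\gamma}.
\end{align*}
The same definitions apply to $X^+$. Our main result is as follows.

\begin{thm}\label{thm:main}\emph{(Subsection~\ref{subsec:main})}
For any flop \eqref{flop}, any $r\ge 1$ and any integral divisor class $D$, we have
\begin{align*}
\frac{\DT_{r, D}(X^+)}{Z_{r, D}(X^+/Y)}
=q^{c}\, t^{b}\cdot\frac{\DT_{r, D}(X)}{Z_{r, D}(X/Y)}.
\end{align*}
Here, writing $a_\gamma\in\{0, \ldots, r-1\}$ for the residue of $D\gamma$ modulo $r$,
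\begin{align*}
b=\sum_{\gamma\in\Delta}\Omega_\gamma\frac{a_\gamma(r-a_\gamma)}{2r}\,\gamma, \qquad
c=\sum_{\gamma\in\Delta}\Omega_\gamma\frac{a_\gamma(r-a_\gamma)(r-2a_\gamma)}{6r^2}.
\end{align*}
\end{thm}

For $r=1$ we have $b=c=0$, and we recover the formula for curve counting invariants. In higher rank the product runs over an arithmetic progression, and the monomial $q^ct^b$ appears. For example, suppose that $f$ contracts $N$ disjoint $(-1, -1)$-curves of class $\gamma$, and that $D\gamma$ is odd. Then
\begin{align*}
\DT_{2, D}(X^+)=\DT_{2, D}(X)\cdot t^{N\gamma/4}
\prod_{k>0 \text{ odd}}\left(\frac{1+q^{k/2}t^{-\gamma}}{1+q^{k/2}t^{\gamma}}\right)^{Nk}.
\end{align*}

\subsection{Finiteness of the reduced series}
Since $h$ vanishes on the flopping curves, infinitely many classes $\overline{\beta}$ of a given degree can occur in $\DT_{r, D}(X)$. By comparing the supports of the two sides of Theorem~\ref{thm:main}, we find that the factor $Z_{r, D}(X/Y)$ accounts for this completely.

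\begin{thm}\label{thm:finite}\emph{(Subsection~\ref{subsec:finite})}
For each $d\in\Q$, the degree $d$ part of $\DT_{r, D}(X)$ has the form
\begin{align*}
Z_{r, D}(X/Y)\cdot\sum_{i=1}^{l} G_i(q)\, t^{\beta_i}
\end{align*}
for finitely many classes $\beta_i$ and Laurent series $G_i$ in a root of $q$.
\end{thm}

\subsection{Related works}
In rank one, the flop formula was obtained by Hu-Li~\cite{HuLi} for $(-1, -1)$-curves, and by Toda~\cite{Tflop} and Calabrese~\cite{Cal} in general; see also~\cite{NN}, \cite{Ke}. The rank one reduced series is closely related to the pair invariants of Bryan-Steinberg~\cite{BS}. Feyzbakhsh-Thomas~\cite{FT} showed that higher rank DT invariants are determined by the rank one invariants when the Bayer-Macr\`i-Toda inequality holds. Their reduction does not give a closed flop formula, and we do not assume that inequality.

The closest work is Toda's formula for two dimensional sheaves~\cite{TS}, where the correction term for a flop of an irreducible curve is a product of theta and eta functions. We follow its strategy of tilting the category of perverse coherent sheaves and comparing the two sides in a Hall algebra. From Toda's proof of the higher rank DT/PT correspondence~\cite{THall}, we use the integration map for hearts in the derived category and the method of conjugating by one dimensional sheaves. Two further ingredients are needed here. One is a boundedness statement for the non-ample class $h$, strong enough to put the semistable sheaves of $X$ and of $X^+$ in a single completed algebra (Lemma~\ref{lem:bound}). The other is the evaluation of the monomial $q^ct^b$. The closed product form also uses the multiple cover formula for one dimensional sheaves, which follows from Pardon's theorem~\cite{Par}.

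\section{Semistable sheaves and Hall algebras}
Everything in this section applies equally to $X$ and $X^+$. We write Chern characters as in \eqref{class}, and denote by $\Gamma$ the lattice they form. We set
\begin{align*}
\lambda(v)=(r, D, h\beta).
\end{align*}
The smooth locus $U\subset Y$ has finite complement, and we also regard it as an open subset of $X$ and of $X^+$.

\subsection{Boundedness}
A torsion free sheaf $E$ is \emph{$\mu$-semistable} if $\mu(F)\le\mu(E)$ for every non-zero subsheaf $F$. The slope and the semistability of $E$ depend only on $E|_V$, where $V\subset U$ is any open set with finite complement in $Y$.

We use the theorem of Maruyama and Langer~\cite[Theorem~4.4]{Lan} in the following form. Consider slope semistable torsion free sheaves on $Y$, with Hilbert polynomial $\sum_{i=0}^3 p_i m^i$, where $p_3$, $p_2$ are fixed and $p_1$ is bounded below. Then the reflexive ones form a bounded family, and so do those with $p_0$ bounded below.

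\begin{lem}\label{lem:bound}
Fix $\lambda=(r, D, d)$ with $r>0$, and let $E$ range over the $\mu$-semistable sheaves with $\lambda(E)=\lambda$.
\begin{enumerate}
\item The double duals $E^{\vee\vee}$ form a bounded family.
\item There is a finite set $B\subset N_1(X)$ such that $\beta(E)$ is the sum of an element of $B$ and the class of an effective (possibly zero) one cycle.
\item For any $L\in N^1(X)$ and $C\in\Q$, those $E$ with $n+L\beta\le C$ form a bounded family.
\item There are only finitely many ways to write $\lambda=\sum_i\lambda(E_i)$ with $E_i$ non-zero $\mu$-semistable sheaves of equal slope.
\end{enumerate}
\end{lem}
\begin{proof}
The sheaf $Q=E^{\vee\vee}/E$ has dimension at most one, and
\begin{align}\label{hull}
\beta(E)=\beta(E^{\vee\vee})+[Q].
\end{align}
In particular $h\beta(E^{\vee\vee})\le d$. As $f$ is small, $f_*(E^{\vee\vee})$ is reflexive and slope semistable. The sheaf $R^1f_*(E^{\vee\vee})$ has finite length and the higher direct images vanish. So the Hilbert polynomial of $f_*(E^{\vee\vee})$ differs from $\chi(E^{\vee\vee}(mh))$ by a constant. By Riemann-Roch, $p_3$ and $p_2$ are fixed and $p_1$ is bounded below. Thus the sheaves $f_*(E^{\vee\vee})$ are bounded, and hence so are the sheaves $E^{\vee\vee}=(f^*f_*(E^{\vee\vee}))^{\vee\vee}$. This proves (1), and (2) follows from \eqref{hull}.

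For (3), first let $L$ be an integral divisor. The semistable sheaves $f_*(E(L))$ have fixed $p_3$, $p_2$, $p_1$. Those with $p_0\ge 0$ are bounded, so $p_0$ is bounded above. We have
\begin{align*}
\chi(E(L))=\chi(f_*(E(L)))-\operatorname{length}R^1f_*(E(L))\le p_0,
\end{align*}
and the left hand side is $-n-L\beta$ plus a constant depending on $(r, D, L)$. Therefore $n+L\beta$ is bounded below. By taking convex combinations, the same holds for every $L\in N^1(X)$. Apply this to $L\pm L_i$ for a basis $\{L_i\}$ of $N^1(X)$. It follows that the condition $n+L\beta\le C$ leaves only finitely many pairs $(\beta, n)$. Then $Q$ has finitely many possible Hilbert polynomials, and (3) follows from (1) and the boundedness of Quot schemes.

For (4), apply (1) to $E=\bigoplus_i E_i$. The sheaves $E_i^{\vee\vee}$ are direct summands of members of a bounded family. They are thus uniformly regular and have finitely many Hilbert polynomials, so they are bounded. Hence there are finitely many possibilities for the ranks and first Chern classes of the $E_i$, and $h\beta(E_i)$ is bounded below by \eqref{hull}. Since $\sum_i h\beta(E_i)=d$, the claim follows.
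\end{proof}

\begin{lem}\label{lem:open}
The $\mu$-semistable sheaves with a fixed Chern character form an open substack of finite type in the stack of coherent sheaves.
\end{lem}
\begin{proof}
Boundedness is Lemma~\ref{lem:bound}~(3). Let $E$ vary in a bounded family of torsion free sheaves. There is an ample divisor $A'$ such that each $E$ embeds into a direct sum of copies of $\cO_X(A')$. Taking determinants, we see that
\begin{align}\label{effective}
\rank(F)A'-c_1(F) \ \text{ is effective for every } F\subset E.
\end{align}
If $\mu(F)>\mu(E)$, this effective divisor has bounded $h^2$-degree. Effective Weil divisors of bounded degree on $Y$ form a bounded family, and $f$ contracts no divisor, so there are finitely many possible classes $c_1(F)$. By Grothendieck's lemma~\cite[Lemma~1.7.9]{HL}, the destabilizing torsion free quotients of $E$ are bounded. In a flat family over a base of finite type, the unstable locus is therefore the image of finitely many components of relative Quot schemes, and is closed.
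\end{proof}

\subsection{Hall algebras and the integration map}
Let $\cM$ be Lieblich's stack~\cite{Lie} of objects of $D^b\Coh(X)$ with no negative self-extensions, and let $\nu$ be its Behrend function~\cite{Beh}, \cite{JS}. We call the heart $\cA$ of a bounded t-structure \emph{open} if its objects form an open substack of $\cM$. Such a heart has a $\Gamma$-graded motivic Hall algebra $(H(\cA), *)$, spanned by morphisms to this substack from stacks of finite type with affine stabilizers. In a product, the first factor corresponds to the subobject.

Let $\LL$ be the class of the affine line. An element is \emph{regular} if it lies in the span of morphisms from varieties, with coefficients in the Grothendieck ring of varieties with $\LL$ and all $[\mathbb{P}^k]$ inverted. We equip $\bigoplus_{v\in\Gamma}\Q\, c_v$ with the bracket
\begin{align*}
\{c_w, c_v\}=(-1)^{\chi(w, v)}\chi(w, v)\, c_{w+v},
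\end{align*}
where $\chi$ is the Euler form. For $v$ as in \eqref{class}, we have
\begin{align}\label{euler}
\chi((0, 0, -\gamma, -m), v)=rm-D\gamma.
\end{align}

\begin{thm}\label{thm:int}\emph{(\cite[Theorems~5.1, 5.2]{BrI}, \cite[Section~2]{THall})}
For an open heart $\cA$, the regular elements of $H(\cA)$ are closed under the bracket $\{x, y\}=(x*y-y*x)/(\LL-1)$. There is a linear map $I$ from the regular elements to $\bigoplus_v\Q\, c_v$ which preserves brackets. It sends a family $\rho\colon W\to\cM$ of objects of class $v$, with $W$ a variety, to $e(W, \rho^*\nu)\, c_v$, where $e(-, -)$ is the weighted Euler characteristic.
\end{thm}

For a subcategory $\cW$ whose objects of each class form an open substack of finite type, we denote by $\delta(\cW)$ the formal sum of these substacks. It includes the unit, given by the zero object. We set $\epsilon(\cW)=\log\delta(\cW)$ and $\overline{\epsilon}(\cW)=(\LL-1)\epsilon(\cW)$.

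\begin{thm}\label{thm:pole}\emph{(\cite[Theorem~8.7]{Joy}; see also~\cite[Theorem~3.11]{JS}, \cite[Theorem~6.3]{BrH})}
Let $\tau$ be a permissible weak stability condition on $\Coh(X)$, and let $\cW$ consist of zero and the $\tau$-semistable sheaves with a fixed value of $\tau$. Then each graded component of $\overline{\epsilon}(\cW)$ is regular.
\end{thm}

\begin{rmk}\label{rmk:transport}
Suppose that an extension closed subcategory $\cW$ is contained in two open hearts. In both hearts, the short exact sequences with terms in $\cW$ are the distinguished triangles with terms in $\cW$. Hence $\overline{\epsilon}(\cW)$, its regularity and its image under $I$ do not depend on the heart. They are also preserved by shifts and by Fourier-Mukai equivalences, since these induce isomorphisms of the stacks $\cM$.
\end{rmk}

\subsection{Donaldson-Thomas invariants}\label{subsec:DT}
Let $\tau$ be $\mu$ on sheaves of positive rank and Gieseker stability on torsion sheaves, with every torsion sheaf placed above every sheaf of positive rank. This is a weak stability condition, because adding a torsion class cannot decrease $\mu$. It is artinian: in a descending chain of sheaves the ranks stabilize, after which the successive quotients are torsion, and Gieseker stability is artinian. Its semistable objects of positive rank are the $\mu$-semistable sheaves, so it is permissible by Lemma~\ref{lem:open}.

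\begin{defi}\label{def:DT}
Let $\cS$ consist of zero and the $\mu$-semistable sheaves of a fixed slope. The invariants $\DT(v)$ for classes of this slope are defined by
\begin{align*}
I(\overline{\epsilon}(\cS))=-\sum_v\DT(v)\, c_v.
\end{align*}
\end{defi}

If $\DT(v)\neq 0$, then $v$ is the class of an object of $\cS$, since $\cS$ is closed under direct sums. The same definition for Gieseker semistable sheaves $F$ of dimension at most one, with $[F]=\gamma$ and $\chi(F)=m$, gives the Joyce-Song invariants $N_{m, \gamma}\in\Q$. For $\gamma\neq 0$ we have $\Omega_\gamma=N_{1, \gamma}$.

The next proposition relates $\DT(v)$ to ample polarizations. It is not used in the later sections.

\begin{prop}\label{prop:ample}
Suppose that $r$ and $Dh^2$ are coprime. Let $A$ be ample and put $\omega_\varepsilon=h+\varepsilon A$. For all sufficiently small rational $\varepsilon>0$, depending on $v$, the following are equivalent for a sheaf of class $v$: $\mu$-semistability, slope stability for $\omega_\varepsilon$, and slope semistability for $\omega_\varepsilon$. Hence $\DT(v)$ is the degree of the virtual class of the projective moduli space of $\omega_\varepsilon$-stable sheaves.
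\end{prop}
\begin{proof}
For $F\subset E$ with $0<\rank(F)<r$, put $\xi=rc_1(F)-\rank(F)D$. By coprimality, $\xi h^2$ is a non-zero integer. If $E$ is $\mu$-semistable, then $\xi h^2\le -1$, while $\xi hA$ and $\xi A^2$ are uniformly bounded above by \eqref{effective}. So $E$ is $\omega_\varepsilon$-stable for small $\varepsilon$.

Now suppose that $E$ is $\omega_\varepsilon$-semistable, with $\varepsilon\le 1$, but not $\mu$-semistable. Let $s\in(0, \varepsilon]$ be the least real number for which $E$ is $\omega_s$-semistable. By \eqref{effective}, only finitely many classes $c_1(F)$ can destabilize $E$ for parameters near $s$. Hence some saturated $F$ satisfies $\xi\omega_s^2=0$. The Bogomolov inequalities for $F$ and $E/F$ give
\begin{align*}
-\xi^2\omega_s\le\frac{r^2}{4}(D^2+2r\beta)\,\omega_s.
\end{align*}
(For irrational $s$, these inequalities follow from the Hodge index theorem and the case of the stable factors, which remain stable for nearby rational parameters.) The form $-\xi^2\omega_s$ is positive definite on $\{\xi\omega_s^2=0\}$ for all $s\in[0, 1]$. For $s=0$ this is the Hodge-Riemann relation for the semismall map $f$~\cite[Theorem~2.3.1]{dCM}. By compactness, $\xi$ lies in a finite set depending only on $v$ and $A$. Since $\xi h^2\neq 0$, the equation $\xi\omega_s^2=0$ is impossible once $\varepsilon$ is small. The last assertion follows from Behrend's theorem~\cite{Beh}.
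\end{proof}

\section{A common heart for the two sides of the flop}
Here we construct an open heart containing the torsion free sheaves of both $X$ and $X^+$, and compare the two classes of sheaves in its Hall algebra.

\subsection{Perverse coherent sheaves}
Let $\cE\subset\Coh(X)$ be the category of sheaves whose support has finite image in $Y$. On $\cE$ we use the slope $\chi(F)/(A\cdot[F])\in\Q\cup\{\infty\}$ for an ample divisor $A$. For an interval $J$, let $\cE_J$ consist of the sheaves whose Harder-Narasimhan slopes lie in $J$. We define $\cE^+_J$ on $X^+$ in the same way, and set
\begin{align*}
\cT=\cE_{>0}, \quad \cF=\cE_{\le 0}, \qquad
\cT^+=\cE^+_{\ge 0}, \quad \cF^+=\cE^+_{<0}.
\end{align*}
The category $\cE_{\le 0}$ consists exactly of the sheaves $F$ with $f_*F=0$, and likewise on $X^+$. Bridgeland's hearts of perverse coherent sheaves, of perversity $-1$ on $X$ and $0$ on $X^+$, are the tilts
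\begin{align*}
\cP=\langle\cF[1], {}^{\perp}\cF\rangle, \qquad
\cP^+=\langle\cF^+[1], {}^{\perp}\cF^+\rangle.
\end{align*}
Angle brackets denote extension closure, and orthogonals are taken among coherent sheaves. For these descriptions, see~\cite[Section~3.1]{VdB} and~\cite[Section~2.2]{TS}.

The objects of $\cP$ supported over finite subsets of $Y$ form the category $\cP_0=\langle\cF[1], \cT\rangle$. It has finite length, and by~\cite[Proposition~3.5.7]{VdB} its simple objects are
\begin{align}\label{simple}
\cO_{f^{-1}(y)}, \qquad \cO_{C}(-1)[1],
\end{align}
where $y\in Y$ and $C\cong\mathbb{P}^1$ is an irreducible exceptional curve.

\begin{thm}\label{thm:equiv}\emph{(\cite[Section~4]{BrF}, \cite{Chen})}
There is a Fourier-Mukai equivalence $\Phi\colon D^b\Coh(X)\to D^b\Coh(X^+)$ which restricts to the identity over $U$, and satisfies $\dR f^+_*\circ\Phi\cong\dR f_*$ and $\Phi(\cP)=\cP^+$.
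\end{thm}

We only need the general shape of its action on Chern characters (cf.~\cite[Section~2.3]{TS}).

\begin{lem}\label{lem:action}
There are linear maps $\beta_0\colon N^1(X)\to N_1(X)$ and $n_0\colon N^1(X)\to\Q$, with $h\beta_0(D)=0$, such that
\begin{align*}
\Phi_*(r, D, -\beta, -n)=(r, D, -\beta-\beta_0(D), -n-n_0(D)).
\end{align*}
\end{lem}
\begin{proof}
Restriction to $U$ shows that $\Phi_*$ preserves $(r, D)$. It also preserves the Euler form, so by \eqref{euler} it fixes the classes with $(r, D)=(0, 0)$. The relation $\dR f^+_*\circ\Phi\cong\dR f_*$ gives $\Phi(\cO_X)\cong\cO_{X^+}$ by adjunction. Thus $\Phi_*-\mathrm{id}$ depends only on $D$. The same relation shows that $\Phi$ preserves the polynomial $\chi(E(mh))$, whose linear coefficient is $-h\beta+r\, h c_2(X)/12$. Applying this first to $\cO_X$ and then to any $E$, we get $h\beta_0(D)=0$.
\end{proof}

\subsection{Tilting at the exceptional sheaves}
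The category $\cT$ is closed under extensions and quotients, so it is the torsion part of a torsion pair $(\cT, \cG)$ on $\Coh(X)$. Similarly we have $(\cT^+, \cG^+)$ on $\Coh(X^+)$. Consider the hearts
\begin{align*}
\cA=\langle\cG, \cT[-1]\rangle, \qquad \cA^+=\langle\cG^+, \cT^+[-1]\rangle.
\end{align*}

\begin{lem}\label{lem:heart}
The heart $\cA$ is open, and $\Phi(\cA)=\cA^+$.
\end{lem}
\begin{proof}
By Lieblich's appendix to~\cite{AB}, a tilt of $\Coh(X)$ is open if both parts of the torsion pair are open in flat families. Membership in $\cE$ is a numerical condition, so $\cT$ is open by semicontinuity of the minimal Harder-Narasimhan slope.

Since $R^1f_*\cO_X=0$, each non-zero quotient of $\cO_{f^{-1}(y)}$ has vanishing $H^1$ and thus positive Euler characteristic. So $\cO_{f^{-1}(y)}\in\cT$. Conversely, for $0\neq T\in\cT$ the sheaf $f_*T$ is non-zero of finite length, so $T$ receives a non-zero map from some $\cO_{f^{-1}(y)}$. Hence $G\in\cG$ if and only if $\Hom(\cO_x, G)=0$ for all $x\in X$ and $\Hom(\cO_{f^{-1}(y)}, G)=0$ for the finitely many $y\notin U$. This condition is open, by semicontinuity and the properness of $X$.

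For the second claim, put $\cG'=\cG\cap{}^{\perp}\cF$, so that $\Hom(\cP_0, \cG')=0$. For $E\in\cP$, let $T\subset\mathcal{H}^0(E)$ be the largest subsheaf in $\cT$. Then $\mathcal{H}^0(E)/T\in\cG'$, and the cocone of $E\to\mathcal{H}^0(E)/T$ lies in $\cP_0$. So $(\cP_0, \cG')$ is a torsion pair on $\cP$. Its tilt $\langle\cG', \cP_0[-1]\rangle$ is contained in $\cA$ because $\cF\subset\cG$, and nested hearts coincide. In the same way, $\cA^+$ is the tilt of $\cP^+$ at its subcategory $\cP_0^+$ of objects supported over finite sets. By Theorem~\ref{thm:equiv}, $\Phi$ takes $(\cP, \cP_0)$ to $(\cP^+, \cP_0^+)$, and the claim follows.
\end{proof}

From now on we identify $\cA^+$ with $\cA$ by $\Phi$. Fix a slope, and let $\cS$, $\cS^+\subset\cA$ be the corresponding categories of $\mu$-semistable sheaves on $X$, $X^+$, including zero.

\begin{lem}\label{lem:filt}
For $E\in\cA$, the following are equivalent:
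\begin{enumerate}
\item There is a filtration $E_1\subset E_2\subset E$ with $E_1\in\cF$, $E_2/E_1\in\cS$ and $E/E_2\in\cT[-1]$.
\item There is such a filtration with factors in $\cF^+$, $\cS^+$ and $\cT^+[-1]$.
\end{enumerate}
Each of these filtrations is unique.
\end{lem}
\begin{proof}
Let $\cK\subset\cA$ consist of the objects which agree with an object of $\cS$ on some open set $V\subset U$ with finite complement in $Y$. A torsion free sheaf on $V$ has torsion free extensions to both $X$ and $X^+$, and semistability is tested on $V$. So replacing $\cS$ by $\cS^+$ gives the same category $\cK$. It suffices to show that (1) is equivalent to $E\in\cK$, as the same argument applies to (2).

Condition (1) clearly implies $E\in\cK$. Conversely, for $E\in\cK$ let $E_2=\mathcal{H}^0(E)\in\cG$, and let $E_1$ be its torsion subsheaf. Then $E/E_2\in\cT[-1]$. The sheaf $E_1$ vanishes on $V$, so it lies in $\cE\cap\cG=\cF$. The torsion free sheaf $E_2/E_1$ agrees on $V$ with an object of $\cS$, so it lies in $\cS$. The sheaves $E_1$, $E_2$, $E_2/E_1$ all belong to $\cG$, so this is a filtration in $\cA$. Uniqueness follows from the vanishing of $\Hom(\cF, \cS)$, $\Hom(\cF, \cT[-1])$ and $\Hom(\cS, \cT[-1])$.
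\end{proof}

\subsection{An identity in the completed Hall algebra}
Choose an ample $\Q$-divisor $A_0$ on $X$ with $A_0\cdot[f^{-1}(y)]<1$ for all $y\notin U$, and define a linear function on $\Gamma$ by
\begin{align*}
\ell(r, D, -\beta, -n)=n-A_0\beta.
\end{align*}
On the objects \eqref{simple} shifted by $[-1]$, it takes finitely many values, all positive. Hence for each $C$, the objects of $\cP_0[-1]$ with $\ell\le C$ have bounded length and form a bounded family. The category $\cP_0[-1]$ contains $\cF$, $\cT[-1]$, $\cF^+$ and $\cT^+[-1]$.

Let $\Lambda$ be the monoid $\{\lambda(E) : E\in\cS\}$. For $\lambda\in\Lambda$, let $\widehat{H}_\lambda$ be the space of formal sums $\sum_{\lambda(v)=\lambda}x_v$, with $x_v\in H(\cA)$ of class $v$, which have only finitely many non-zero terms with $\ell(v)\le C$ for each $C$. By Lemma~\ref{lem:bound}~(4), the Hall product makes
\begin{align*}
\widehat{H}=\prod_{\lambda\in\Lambda}\widehat{H}_\lambda
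\end{align*}
an associative algebra. By the previous paragraph, the elements $\delta(\cF)$, $\delta(\cF^+)$ and
\begin{align*}
g=\delta(\cT[-1]), \qquad g^+=\delta(\cT^+[-1])
\end{align*}
are units of $\widehat{H}_0$. By Lemma~\ref{lem:bound}~(3), we have $\delta(\cS)\in\widehat{H}$.

We also have $\delta(\cS^+)\in\widehat{H}$. Indeed, $\lambda(\cS^+)=\Lambda$ by Lemmas~\ref{lem:action} and~\ref{lem:filt}. For fixed $\lambda$, in terms of Chern characters on $X^+$, the function $\ell$ is $n-A_0\beta$ plus a constant. So Lemma~\ref{lem:bound}~(3) for $X^+$ gives the required finiteness.

\begin{prop}\label{prop:hall}
In $\widehat{H}$, we have
\begin{align*}
g^{-1}*\overline{\epsilon}(\cS)*g=(g^+)^{-1}*\overline{\epsilon}(\cS^+)*g^+.
\end{align*}
\end{prop}
\begin{proof}
We have
\begin{align*}
\delta(\cF)*\delta(\cS)*g=\delta(\cF^+)*\delta(\cS^+)*g^+.
\end{align*}
Indeed, in each class both sides are stacks of finite type over $\cM$, and by Lemma~\ref{lem:filt} their groupoids of $\mathbb{C}$-points are both identified with that of $\cK$. Their fiber product over $\cM$ therefore maps to each of them by a geometric bijection.

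The rank zero part of this identity reads $\delta(\cF)*g=\delta(\cF^+)*g^+$. Multiplying on the left by the inverse of this unit gives
\begin{align*}
g^{-1}*\delta(\cS)*g=(g^+)^{-1}*\delta(\cS^+)*g^+.
\end{align*}
Both sides are $1$ plus terms of positive rank, so their logarithms are defined. The logarithm commutes with conjugation, and the result follows on multiplying by $\LL-1$.
\end{proof}

\section{The flop formula}
We now integrate Proposition~\ref{prop:hall} and deduce Theorems~\ref{thm:main} and~\ref{thm:finite}. A superscript $+$ marks quantities computed on $X^+$.

\subsection{Invariants of the exceptional curves}
For zero dimensional sheaves, we have $N_{m, 0}=-e(X)\sum_{j\mid m}j^{-2}$ by~\cite[Section~6.3]{JS}. Derived equivalent varieties have equal Euler numbers, so
\begin{align}\label{points}
N_{m, 0}=N^+_{m, 0}.
\end{align}
For $\gamma\neq 0$ and $m\in\mathbb{Z}$, we have the multiple cover formula
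\begin{align}\label{multiple}
N_{m, \gamma}=\sum_{j\ge 1,\ j\mid m}\frac{1}{j^2}\,\Omega_{\gamma/j},
\end{align}
where $\Omega$ is zero on classes not represented by effective integral one cycles. By~\cite[Theorem~6.4]{Tsurvey}, this formula is equivalent to the strong rationality of the stable pair series. It holds on every smooth projective Calabi-Yau 3-fold as a consequence of the Gromov-Witten/stable pairs correspondence proved by Pardon~\cite{Par}; see~\cite[Appendix~C]{Kos}.

The following facts are known (cf.~\cite{Katz}, \cite{Tflop}), and we give the short argument.

\begin{lem}\label{lem:GV}
The set $\Delta$ is finite. Moreover $\Delta^+=-\Delta$ and $\Omega^+_{-\gamma}=\Omega_\gamma$ for $\gamma\in\Delta$.
\end{lem}
\begin{proof}
A stable sheaf $F\in\cE$ with $\chi(F)=1$ is simple, so it is scheme theoretically supported on a fiber $f^{-1}(y)$. It has a non-zero section, whose image has positive Euler characteristic. By stability the section is surjective. So $F$ is a quotient of $\cO_{f^{-1}(y)}$, which leaves finitely many classes $[F]$.

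Since the fibers of $f$ have dimension at most one, a complex is killed by $\dR f_*$ exactly when its cohomology sheaves are. The sheaves killed by $\dR f_*$ are those of $\cE_{\le 0}$ with $\chi=0$, that is, the objects of $\cE_{\{0\}}$. Hence the kernel of $\dR f_*$ on $\cP$ is $\cE_{\{0\}}[1]$, and the kernel of $\dR f^+_*$ on $\cP^+$ is $\cE^+_{\{0\}}$. These correspond under $\Phi$. By Lemma~\ref{lem:action} and Remark~\ref{rmk:transport}, we get $N_{0, \gamma}=N^+_{0, -\gamma}$ for all $\gamma$ in the ray contracted by $f$. The claim follows by M\"obius inversion of \eqref{multiple} with $m=0$.
\end{proof}

\subsection{Applying the integration map}
Consider formal sums of monomials $q^nt^\beta$ with rational coefficients, whose exponents $(n, \beta)\in\Q\oplus N_1(X)$ have bounded denominators. Let $R_\ell$ be the ring of those sums having finitely many terms with $n-A_0\beta\le C$ for each $C$. Let $R\subset R_\ell$ be the subring of sums having finitely many terms with $n+L\beta\le C$ for each $C$ and \emph{each} $L\in N^1(X)$. Both rings are integral domains, and we write $K$ for the fraction field of $R$. For every $L$, the substitution
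\begin{align*}
\sigma_L\colon q^nt^\beta\mapsto q^{n+L\beta}t^\beta
\end{align*}
is an automorphism of $R$, hence of $K$.

Fix $(r, D, d)$ with $r>0$. By Lemma~\ref{lem:bound}~(3), the series
\begin{align*}
F=\sum_{h\beta=d,\ n}\DT(r, D, -\beta, -n)\, q^nt^\beta
\end{align*}
and its counterpart $F^+$ on $X^+$ belong to $R$. For $\gamma\in\Delta\cup(-\Delta)$ and $m\in\mathbb{Z}$, we put
\begin{align*}
p(\gamma, m)=\left(1-(-1)^kq^mt^\gamma\right)^{k}, \qquad k=rm-D\gamma.
\end{align*}
For $\gamma\in\Delta$ and $j\in\mathbb{Z}$, we define
\begin{align*}
\Pi_j(\gamma)=\frac{\prod_{m\ge -j}p(-\gamma, m)}{\prod_{m\ge j+1}p(\gamma, m)}.
\end{align*}
Each of these two products lies in $R$ after removing the finitely many factors with $k<0$. So $\Pi_j(\gamma)$ is an element of $K$.

\begin{prop}\label{prop:raw}
In the field $K$, we have
\begin{align*}
F^+=q^{n_0(D)}t^{\beta_0(D)}\cdot F\cdot\prod_{\gamma\in\Delta}\Pi_0(\gamma)^{\Omega_\gamma}.
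\end{align*}
\end{prop}
\begin{proof}
Take $\cS$ of slope $Dh^2/r$. If $(r, D, d)\notin\Lambda$ then $F=F^+=0$, so we assume $(r, D, d)\in\Lambda$. By the Harder-Narasimhan filtration, $g$ is the ordered product of the elements $\exp(\epsilon_s)$ over the slopes $s\in(0, \infty]$, where $\epsilon_s=\epsilon(\cE_{\{s\}}[-1])$. Modulo terms with $\ell>C$, only finitely many factors differ from $1$. By Theorem~\ref{thm:pole} and Remark~\ref{rmk:transport}, the elements $\overline{\epsilon}_s=(\LL-1)\epsilon_s$ and $\overline{\epsilon}(\cS)$ have regular components. For $x\in\widehat{H}$, we have
\begin{align*}
\exp(-\epsilon_s)*x*\exp(\epsilon_s)=\exp\bigl(-\{\overline{\epsilon}_s, -\}\bigr)\, x.
\end{align*}

Now apply Theorem~\ref{thm:int}, writing $c_v$ as $q^nt^\beta$ for $\lambda(v)=(r, D, d)$. We have $I(\overline{\epsilon}_s)=-\sum N_{m, \gamma}\, c_{(0, 0, -\gamma, -m)}$, summed over the classes of slope $s$. By \eqref{euler}, the operator $-\{\overline{\epsilon}_s, -\}$ becomes multiplication by $\sum(-1)^kkN_{m, \gamma}q^mt^\gamma$, where $k=rm-D\gamma$. Hence the $(r, D, d)$-component of $g^{-1}*\overline{\epsilon}(\cS)*g$ integrates to $-F/P$, where
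\begin{align*}
P=\exp\left(\sum(-1)^{k-1}kN_{m, \gamma}\, q^mt^\gamma\right)\in R_\ell
\end{align*}
and the sum is over the classes $(\gamma, m)$ of non-zero sheaves in $\cT$. The same holds on $X^+$, with $P^+$ defined by $\cT^+$. Proposition~\ref{prop:hall} and Lemma~\ref{lem:action} therefore give
\begin{align}\label{FP}
F^+/P^+=q^{n_0(D)}t^{\beta_0(D)}\cdot F/P
\end{align}
in $R_\ell$.

By \eqref{points}, the contributions of $\gamma=0$ to $P$ and $P^+$ are equal, and we cancel them. The remaining classes have $m\ge 1$ on $X$ and $m\ge 0$ on $X^+$. We substitute \eqref{multiple} and use
\begin{align*}
\sum_{j\ge 1}(-1)^{jk-1}\frac{jk}{j^2}(q^mt^\gamma)^j=\log p(\gamma, m).
\end{align*}
By Lemma~\ref{lem:GV}, what remains of $P$ and $P^+$ is
\begin{align*}
\prod_{\gamma\in\Delta}\prod_{m\ge 1}p(\gamma, m)^{\Omega_\gamma}
\quad\text{and}\quad
\prod_{\gamma\in\Delta}\prod_{m\ge 0}p(-\gamma, m)^{\Omega_\gamma}
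\end{align*}
respectively. Clearing denominators turns \eqref{FP} into an identity in $R$, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}
The intersection number $hD^2$ is the same on $X$ and $X^+$, since a general member of $|h|$ lies in $U$. So the terms with $h\beta=d$ have the same degree $h\overline{\beta}$ on both sides. All identities below are understood in $K$, one degree at a time. By \eqref{twist}, the corresponding part of $\DT_{r, D}(X)$ is
\begin{align}\label{FtoDT}
q^{-D^3/(3r^2)}\, t^{D^2/(2r)}\cdot\sigma_{-D/r}(F),
\end{align}
and similarly on $X^+$.

We first compare the products. Write
\begin{align*}
x_\gamma=D\gamma/r, \qquad j_\gamma=\lfloor x_\gamma\rfloor, \qquad
\theta_\gamma=x_\gamma-j_\gamma=a_\gamma/r.
\end{align*}
We have $\sigma_{-D/r}(q^mt^\gamma)=q^{k/r}t^\gamma$. The non-trivial factors $p(\pm\gamma, m)$ occurring in $\Pi_{j_\gamma}(\gamma)$ are exactly those with $k>0$. Hence
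\begin{align}\label{Zratio}
\frac{Z_{r, D}(X^+/Y)}{Z_{r, D}(X/Y)}
=\sigma_{-D/r}\Bigl(\prod_{\gamma\in\Delta}\Pi_{j_\gamma}(\gamma)^{\Omega_\gamma}\Bigr).
\end{align}
Put $z=(-1)^kq^mt^\gamma$. Since $(1-z)/(1-z^{-1})=-z$ and $k^2+k$ is even,
\begin{align*}
\frac{\Pi_m(\gamma)}{\Pi_{m-1}(\gamma)}=p(\gamma, m)\, p(-\gamma, -m)=(-z)^k=(q^mt^\gamma)^{r(m-x_\gamma)}.
\end{align*}
Applying $\sigma_{-D/r}$, we obtain
\begin{align*}
\sigma_{-D/r}\left(\frac{\Pi_{m-1}(\gamma)}{\Pi_m(\gamma)}\right)
=q^{-r(x_\gamma-m)^2}\, t^{r(x_\gamma-m)\gamma}.
\end{align*}
Consider the polynomials
\begin{align*}
u(x)=\frac{x(x-1)}{2}, \qquad w(x)=\frac{x(x-1)(2x-1)}{6},
\end{align*}
which satisfy $u(x+1)-u(x)=x$ and $w(x+1)-w(x)=x^2$. By telescoping, for either sign of $j_\gamma$ we get
\begin{align}\label{telescope}
\sigma_{-D/r}\left(\frac{\Pi_0(\gamma)}{\Pi_{j_\gamma}(\gamma)}\right)
=q^{-r(w(x_\gamma)-w(\theta_\gamma))}\, t^{r(u(x_\gamma)-u(\theta_\gamma))\gamma}.
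\end{align}

We now apply $\sigma_{-D/r}$ to Proposition~\ref{prop:raw}, and use \eqref{FtoDT}, \eqref{Zratio} and \eqref{telescope}. The result is
\begin{align}\label{almost}
\frac{\DT_{r, D}(X^+)}{Z_{r, D}(X^+/Y)}
=q^{c'}t^{b'}\cdot\frac{\DT_{r, D}(X)}{Z_{r, D}(X/Y)},
\end{align}
where
\begin{align*}
b'&=r\,\psi_1(D/r)-r\sum_{\gamma\in\Delta}\Omega_\gamma\, u(\theta_\gamma)\gamma, \\
c'&=r\,\psi_0(D/r)+r\sum_{\gamma\in\Delta}\Omega_\gamma\, w(\theta_\gamma).
\end{align*}
Here $\psi_1$, $\psi_0$ are the following polynomial functions of $L\in N^1(X)$:
\begin{align*}
\psi_1(L)&=\beta_0(L)+\frac{(L^2)^+-L^2}{2}+\sum_{\gamma\in\Delta}\Omega_\gamma\, u(L\gamma)\gamma, \\
\psi_0(L)&=n_0(L)-L\beta_0(L)-\frac{(L^3)^+-L^3}{3}-\sum_{\gamma\in\Delta}\Omega_\gamma\, w(L\gamma).
\end{align*}

These functions do not depend on $r$, so we can evaluate them in rank one. For $r=1$ we have $\theta_\gamma=0$, so the monomial in \eqref{almost} is $q^{\psi_0(D)}t^{\psi_1(D)}$. Tensoring by $\cO_X(D)$ shows that $\DT_{1, D}(X)=\DT_{1, 0}(X)$, and $Z_{1, D}=Z_{1, 0}$ by definition. The same holds on $X^+$. Moreover the degree zero part of $\DT_{1, 0}(X)$ is non-zero, since its constant term is the number of numerically trivial line bundles on $X$. It follows that the monomial is independent of $D$. It equals $1$ for $D=0$, so $\psi_0$ and $\psi_1$ vanish on all integral divisor classes. Being polynomial, they vanish identically.

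Substituting $\theta_\gamma=a_\gamma/r$ now gives $b'=b$ and $c'=c$ for every $r$. Finally, $Z_{r, D}(X/Y)$ and $Z_{r, D}(X^+/Y)$ are ratios of elements of $R$ of the form $1+(\text{positive powers of } q)$. So \eqref{almost} remains valid when both sides are expanded as Laurent series in a root of $q$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}\label{subsec:finite}
Let $\Sigma$ be the set of exponents of $t$ occurring in the degree $d$ part of $\DT_{r, D}(X)/Z_{r, D}(X/Y)$. We must show that $\Sigma$ is finite. The expansion of $Z_{r, D}(X/Y)^{-1}$ involves only effective classes of degree zero. By Lemma~\ref{lem:bound}~(2), $\Sigma$ is therefore contained in finitely many translates of the monoid of effective curve classes of $X$. By Theorem~\ref{thm:main} and the same argument on $X^+$, it is also contained in finitely many translates of the monoid of effective curve classes of $X^+$.

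Let $A$ be ample on $X$. For $m\gg 0$, the class $mh-A$ is ample on $X^+$. By the second inclusion, $md-A\overline{\beta}$ is bounded below for $\overline{\beta}\in\Sigma$, so $A\overline{\beta}$ is bounded above. There are only finitely many effective curve classes on $X$ of bounded $A$-degree, so the first inclusion shows that $\Sigma$ is finite. \qed

\end{document}
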